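\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\GH}{\Gamma\backslash\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title[Heegner averages and theta kernels]{Heegner averages in the hyperbolic circle problem via theta kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the absolute value of the error term in the hyperbolic circle problem for $\mathrm{PSL}_2(\Z)$, averaged over the Heegner points of discriminant $D$, is $O((|D|X)^\e(X^{7/12}+X^{2/3}|D|^{-1/9}))$. This beats Selberg's bound once $|D|$ exceeds any fixed positive power of $X$, whereas Petridis and Risager needed $|D|>X^{11/2}$. For $|D|\le X^{50/167}$ we replace $1/9$ by $1/6$. The proof bounds the variance of the squares of eigenfunctions on Heegner points by the norm of a theta kernel.
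\end{abstract}
\maketitle

\section{Introduction}
Let $\G=\mathrm{PSL}_2(\Z)$ act on the upper half-plane $\HH$, and put
\[
u(z,w)=\frac{|z-w|^2}{4\Im z\,\Im w},\qquad
N(z,w,X)=\#\{\gamma\in\G:\ 4u(\gamma z,w)+2\le X\}.
\]
The hyperbolic circle problem concerns the size of the remainder in Selberg's formula
\begin{equation}\label{selberg}
N(z,w,X)=3X+O_{z,w}(X^{2/3}),
\end{equation}
see \cite[Thm.~12.1]{Iw}. One expects the exponent $1/2+\e$.

Throughout, $D<0$ is a fundamental discriminant. Let $\Lambda_D$ be the set of roots in $\HH$ of the reduced positive definite binary quadratic forms of discriminant $D$. These are the Heegner points, and by Siegel's ineffective theorem their number $h(D)$ satisfies
\begin{equation}\label{siegel}
h(D)\gg_\e|D|^{1/2-\e}.
\end{equation}
For smooth, compactly supported $f\ge0$ on $\GH$, Petridis and Risager \cite[Thm.~1.1]{PR2} proved
\begin{equation}\label{PR}
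\frac1{h(D)}\sum_{z\in\Lambda_D}f(z)\bigl(N(z,z,X)-3X\bigr)\ll X^{7/12+\e}+X^{4/5+\e}|D|^{-4/165+\e}.
\end{equation}
The first term comes from their local average \cite[Thm.~1.1]{PR1}. If $\mu$ is the hyperbolic measure and $\int f\dd\mu=1$, this states that
\begin{equation}\label{local}
N_f(X):=\int_{\GH}f(z)N(z,z,X)\dd\mu(z)=3X+O_{f,\e}(X^{7/12+\e}).
\end{equation}

Since then Bir\'o \cite{Bi} has obtained the exponent $9/14$ for the local square mean. Chatzakos, Cherubini, Lester and Risager \cite{CCLR} have saved $(\log X)^{1/6}$ in \eqref{selberg} for two fixed Heegner points of different discriminants. For cocompact groups, Chatzakos and Dimakis \cite{CD} have reached $1/2+\e$ for almost all pairs $z,w$. We know of no improvement of \eqref{PR}. Our main theorem is the following.

\begin{theorem}\label{main}
For all $X\ge10$ and all $D$,
\[
\frac1{h(D)}\sum_{z\in\Lambda_D}\bigl|N(z,z,X)-3X\bigr|\ll_\e(|D|X)^\e\bigl(X^{7/12}+X^{2/3}|D|^{-1/9}\bigr).
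\]
\end{theorem}

\begin{remark}
Theorem \ref{main} saves a power over \eqref{selberg} as soon as $|D|\ge X^\eta$, for any fixed $\eta>0$, and it reaches $7/12$ at $|D|=X^{3/4}$. The corresponding thresholds for \eqref{PR} are $X^{11/2}$ and $X^{143/16}$. The absolute value is now inside the sum, and there is no cut-off at the cusp. Using \eqref{PR} itself for $|D|\ge X^9$, we see that the left-hand side of \eqref{PR} is
\[
O\bigl(X^{7/12+\e}+X^{2/3+\e}|D|^{-1/9}\bigr)
\]
for all $D$. For $|D|<X^{13/6}$ this is also stronger than the bound $X^{1/2+\e}+X^{4/5+\e}|D|^{-1/10+\e}$ of \cite[Thm.~1.2]{PR2}. That bound assumes the Lindel\"of hypothesis, the sup-norm conjecture, and square-root cancellation in spectral exponential sums.
\end{remark}

For small discriminants we can save more.

\begin{theorem}\label{small}
If $X\ge 10$ and $|D|\le X^{50/167}$, then
\[
\frac1{h(D)}\sum_{z\in\Lambda_D}\bigl|N(z,z,X)-3X\bigr|\ll_\e X^{2/3+\e}|D|^{-1/6}.
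\]
Under Selberg's eigenvalue conjecture this holds for $|D|\le X^{2/5}$.
\end{theorem}

From now on we fix $f$ as in \eqref{local} and write $\mu_f=f\mu$. Implied constants may depend on $f$ and $\e$. Theorem \ref{main} follows from \eqref{local} and the next comparison.

\begin{theorem}\label{compare}
For all $X\ge10$ and all $D$,
\[
\frac1{h(D)}\sum_{z\in\Lambda_D}\bigl|N(z,z,X)-N_f(X)\bigr|\ll(|D|X)^\e\bigl(X^{4/7}+X^{2/3}|D|^{-1/9}\bigr).
\]
\end{theorem}

\begin{remark}
We do not reach the conjectured exponent $1/2$, and we gain nothing for bounded $D$. Since $4/7<7/12$, Theorem \ref{compare} locates the obstacle for large $D$. In any range $X^{3/4+\eta}\le|D|\le X^A$, lowering $7/12$ in Theorem \ref{main} is equivalent to lowering it in \eqref{local}.
\end{remark}

These results rest on a variance estimate. Let $u_j$ be an orthonormal basis of Hecke--Maa{\ss} cusp forms, with eigenvalues $1/4+t_j^2$, $t_j>0$, and let $E(z,s)$ be the Eisenstein series. Let $\vartheta\ge 0$ be such that the non-zero spectrum of every congruence subgroup is at least $1/4-\vartheta^2$. By Kim and Sarnak \cite{KS} we may take $\vartheta=7/64$.

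\begin{theorem}\label{variance}
Let $a:\Lambda_D\to[-1,1]$ be arbitrary, and set
\begin{gather*}
\nu=\frac1{h(D)}\sum_{z\in\Lambda_D}a(z)(\delta_z-\mu_f),\\
V(T)=\sum_{t_j\le T}\nu(|u_j|^2)^2+\frac1{2\pi}\int_0^T\nu\bigl(|E(\cdot,\tfrac12+it)|^2\bigr)^2\dd t .
\end{gather*}
Then, for $T\ge1$ and uniformly in $a$,
\begin{align}
V(T)&\ll(|D|T)^\e\bigl(T^{4/3}+T^2|D|^{-1/3}\bigr),\label{V1}\\
V(T)&\ll(|D|T)^\e\bigl(T^2|D|^{-1/2}+T^{1+2\vartheta}|D|^{1/2}\bigr).\label{V2}
\end{align}
\end{theorem}

The term $T^2|D|^{-1/2}$ corresponds to square-root cancellation among the Heegner points.

\begin{remark}
Several ideas in the proof are borrowed. Norms of theta kernels were used to bound fourth moments by Khayutin, Nelson and Steiner \cite{KhS,KNS,St}. Splitting off a Jacobi theta function is the basis of Nelson's work on quantum variance \cite{Ne}. Analytic continuation as a way to remove an exponential weight goes back to Sarnak \cite{Sa} and to Bernstein and Reznikov \cite{BR}. We use a kernel in two variables $\tau_1,\tau_2$, and move one or the other into the fundamental domain according to the size of the Jacobi factor. In both cases an upper bound for a count of quadratic forms then suffices, and no subconvexity or sup-norm bound is needed.
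\end{remark}

We write $d=|D|$ and $e(x)=e^{2\pi ix}$, and $A\lle B$ means $A\ll_\e(dT)^\e B$ for every $\e>0$. Measures on $\GH$ are viewed as measures on the standard fundamental domain $\F$, and $\mu_D$ is the uniform probability measure on $\Lambda_D$.

\section{Quadratic forms and Heegner points}
For an integral binary quadratic form $Q=[a,b,c]\in\Z^3$ of discriminant $\Delta=\Delta(Q)$, and for $z=x+iy\in\HH$, put
\[
p=p_z(Q)=\frac{a|z|^2+bx+c}{y},\qquad q=q_z(Q)=\frac{|Q(z,1)|^2}{y^2}=p^2+\Delta .
\]
To $M=(m_{ij})\in M_2(\Z)$ we attach its trace $s$ and the form $Q=[m_{21},m_{22}-m_{11},-m_{12}]$. This identifies $M_2(\Z)$ with the set of pairs $(s,Q)$ with $s\equiv b\pmod 2$. A direct computation gives
\begin{equation}\label{det}
s^2+p^2-q=4\det M,\qquad s^2+p^2+q=4|\det M|\bigl(1+2u(Mz,z)\bigr).
\end{equation}
In the second formula $\det M\ne0$, and $M$ is applied to $\bar z$ if $\det M<0$.

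Let $z\in\Lambda_D$ be the root of $Q_z=[A,B,C]$. Then $\sqrt d\,p_z(Q)=2aC-bB+2cA$ is an integer, and $p_z(Q_z)=\sqrt d$. Also $q_z(Q)$ depends only on $Q$ modulo $\Z Q_z$, and it vanishes exactly on $\Z Q_z$. The first lemma is an upper bound version of a count of Gross and Zagier \cite[Ch.~II]{GZ}. Related counts appear in \cite{Bi}.

\begin{lem}\label{ideals}
For $z\in\Lambda_D$ the number $d\,q_z(Q)/4$ is an integer. It takes a given value $n\ge1$ for $O((dn)^\e)$ pairs $(z,Q\bmod\Z Q_z)$.
\end{lem}
\begin{proof}
The lattice $\mathfrak a=\Z+\Z z$ is a fractional ideal of $\mathbb Q(\sqrt D)$ of norm $1/A$, and its class determines $z$. The map $Q\mapsto Q(z,1)$ embeds $\Z^3/\Z Q_z$ in $\mathfrak a^2$. Hence $Q(z,1)\mathfrak a^{-2}$ is an integral ideal of norm $A^2|Q(z,1)|^2=d\,q_z(Q)/4$. There are $O(n^\e)$ ideals of norm $n$. Each determines the class of $\mathfrak a^2$, which by genus theory leaves $O(d^\e)$ choices for $z$. Then $Q(z,1)$ is determined up to a unit.
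\end{proof}

For a measure $\sigma$, an integer $\Delta$ and a function $G\ge0$ on $\R$, define
\[
\Sigma_\Delta(G,\sigma)=\int\sum_{\substack{\Delta(Q)=\Delta\\ q_z(Q)>0}}G(p_z(Q))\dd\sigma(z).
\]

\begin{lem}\label{count}
Let $G_\e(p)=(1+p^2+|\Delta|)^\e G(p)$ if $p^2+\Delta>0$, and $G_\e(p)=0$ otherwise. Then
\[
\Sigma_\Delta(G,\mu_D)\ll d^{-1/2+\e}\sum_{r\in\Z}G_\e(r/\sqrt d),\qquad
\Sigma_\Delta(G,\mu_f)\ll\int_\R G_\e(p)\dd p .
\]
All terms on the left-hand sides satisfy $p^2+q\gg1/d$.
\end{lem}
\begin{proof}
For $\mu_D$, the values $\Delta$ and $p=r/\sqrt d$ determine $q$, and $Q$ is determined by $p$ and its class modulo $\Z Q_z$. So the claims follow from Lemma \ref{ideals} and \eqref{siegel}.

On the support of $f$ we have $p^2+q\asymp|Q|^2\ge1$, where $|Q|$ is the Euclidean norm. Fix $Q\neq0$. The hyperbolic gradient of $z\mapsto p_z(Q)$ has length $\sqrt q$. By the coarea formula, the image of $\mu_f$ under this map has density $O(l/\sqrt q)$ at $p$, where $l$ is the length of the part of the level set in the support of $f$. The level sets are arcs of Euclidean circles or lines, so $l\ll1$. If $q\ge p^2/2$, then $q\gg|Q|^2$. Otherwise $-\Delta\gg|Q|^2$, and the level set is a hyperbolic circle of length $2\pi\sqrt{q/|\Delta|}$. In both cases the density is $O(1/|Q|)$.

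For given $p$ and $\Delta$, the forms that contribute have $|Q|\asymp R=(2p^2+\Delta)^{1/2}$. There are $O(R^{1+\e})$ of them: fix $b$ and apply the divisor bound to $4ac=b^2-\Delta$, noting that $ac=0$ gives only $O(R)$ forms. The total density is therefore $O(R^\e)$.
\end{proof}

We need two consequences.

\begin{lem}\label{short}
For $X\ge10$, $0<H\le7X$ and $\sigma\in\{\mu_D,\mu_f\}$,
\[
\int\bigl(N(z,z,X+H)-N(z,z,X)\bigr)\dd\sigma(z)\ll(dX)^\e(H+X^{1/2}).
\]
\end{lem}
\begin{proof}
By \eqref{det} we are counting pairs $(s,Q)$ with $\Delta=s^2-4$, $q>0$ and $X+2<s^2+p^2\le X+H+2$. For each of the $O(X^{1/2})$ possible values of $s$, this confines $p$ to at most two intervals, of total length $l(s)$ say. By Lemma \ref{count} this $s$ contributes $O((dX)^\e(l(s)+1))$. As a function of a real variable, $l$ has at most four monotone pieces, is at most $2\sqrt H$, and has integral $\pi H$. Hence $\sum_sl(s)\ll H+\sqrt H$.
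\end{proof}

For $T\ge1$ let
\[
\mathcal Y=\{(y_1,y_2):\ \max(y_1,y_2)\ge\tfrac12,\ \ (6T^2)^{-1}\le y_1/y_2\le6T^2\},
\]
and let $W=\exp(-c\min(y_1,y_2)/d)$, where $0<c\le1$ is sufficiently small in terms of $f$. Then
\begin{equation}\label{logs}
\iint_{\mathcal Y}W\,\frac{\dd y_1\dd y_2}{y_1y_2}\ll\log^2(2dT).
\end{equation}

\begin{lem}\label{gauss}
Put $S_\sigma=\sum_{\Delta\in\Z}\Sigma_\Delta(e^{-\pi(y_1p^2+y_2q)/2},\sigma)^2$, where $q=p^2+\Delta$. On $\mathcal Y$ we have
\begin{align*}
S_{\mu_f}&\lle W\,\frac{1+1/y_2}{y_1+y_2},\\
S_{\mu_D}&\lle W\left(\frac{1+1/y_2}{y_1+y_2}+\frac1{dy_2}+\frac{(1+1/y_2)e^{-y_1}}{\sqrt{dy_1}}\right).
\end{align*}
\end{lem}
\begin{proof}
Let $G(p)=e^{-y_1p^2-y_2q}$, and apply Lemma \ref{count} to $G^{\pi/2}\le G\cdot G^{1/4}\cdot G^{1/4}$. One factor $G^{1/4}$ is at most $W$, because $p^2+q\gg1/d$. The other absorbs $(1+p^2+|\Delta|)^\e$ at the cost of $T^{2\e}$, because $y_1,y_2\gg T^{-2}$. It remains to bound the integral and the Riemann sum of $G$ over the set $q>0$.

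Call the integral $I_\Delta$. For $\Delta\ge0$ we have $I_\Delta\ll e^{-y_2\Delta}(y_1+y_2)^{-1/2}$. For $\Delta<0$ we have $G=e^{-y_1|\Delta|-(y_1+y_2)q}$ and $|p|\ge|\Delta|^{1/2}$, so integration in $q$ gives $I_\Delta\ll e^{-y_1|\Delta|}|\Delta|^{-1/2}(y_1+y_2)^{-1}$. Therefore
\[
\sum_\Delta I_\Delta^2\ll\frac{1+1/y_2}{y_1+y_2}+\frac{\log(2+1/y_1)}{(y_1+y_2)^2}\lle\frac{1+1/y_2}{y_1+y_2}.
\]

Since $G$ decreases with $|p|$, the Riemann sum is at most $I_\Delta+2d^{-1/2}G(r_\Delta/\sqrt d)$, where $r_\Delta$ is the least integer $r\ge0$ with $r^2/d+\Delta>0$. For $\Delta=0$ the extra term can be omitted, since $r=0$ is excluded. For $\Delta>0$ we have $r_\Delta=0$, and the squares of the extra terms add up to $O(1/(dy_2))$. For $\Delta<0$ we have $r_\Delta^2/d>1$, so they add up to
\[
\ll\frac{e^{-y_1}}d\sum_{r\ge1}e^{-y_1r^2/d}\sum_{\Delta>-r^2/d}e^{-y_2(r^2/d+\Delta)}\ll\frac{e^{-y_1}}{\sqrt{dy_1}}\Bigl(1+\frac1{y_2}\Bigr).\qedhere
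\]
\end{proof}

\section{A theta kernel in two variables}
For $\tau_1=x_1+iy_1$ and $\tau_2=x_2+iy_2$ in $\HH$ define
\[
\Theta_z(\tau_1,\tau_2)=\sum_{M\in M_2(\Z)}e\Bigl(\frac{s^2+p^2}4\,\tau_1-\frac q4\,\bar\tau_2\Bigr),\qquad
\Theta=\int\Theta_z\dd\nu(z),
\]
with $\nu$ as in Theorem \ref{variance}. For $\tau_1=\tau_2$ the series $\Theta_z$ is a Siegel theta function of the even unimodular lattice $(M_2(\Z),\det)$ of signature $(2,2)$. Hence, with $j(\gamma,\tau)$ the usual automorphy factor,
\begin{equation}\label{modular}
\Theta(\gamma\tau_1,\gamma\tau_2)=j(\gamma,\tau_1)\overline{j(\gamma,\tau_2)}\,\Theta(\tau_1,\tau_2),\qquad\gamma\in \mathrm{SL}_2(\Z),
\end{equation}
holds on the diagonal, see \cite[Thm.~4.1]{Bo}. Both sides are holomorphic in $(\tau_1,\bar\tau_2)$, so it holds everywhere. In particular $y_1y_2|\Theta|^2$ is invariant under the diagonal action of $\G$. Set
\[
J=\int_{\F}\int_{u(\tau_1,\tau_2)\le T^2}y_1y_2|\Theta(\tau_1,\tau_2)|^2\dd\mu(\tau_1)\dd\mu(\tau_2).
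\]

\begin{prop}\label{VJ}
For $T\ge1$ we have $V(T)\ll T^\e J$.
\end{prop}

We let $\psi$ run over the $u_j$ and the $E(\cdot,\frac12+it)$, $t>0$, and denote its spectral parameter by $t$. The measure $\mathrm d\psi$ is counting measure on the former and $\mathrm dt/2\pi$ on the latter. The non-constant part of the Fourier expansion of $\psi$ is
\[
\rho_\psi\sum_{n\ne0}\lambda_\psi(n)\sqrt yK_{it}(2\pi|n|y)e(nx).
\]
Here $\lambda_\psi(n)$, $n\geq1$, are the Hecke eigenvalues, and $\lambda_\psi(-n)=\pm\lambda_\psi(n)$ according as $\psi(-\bar z)=\pm\psi(z)$. We have
\begin{equation}\label{HL}
|\rho_\psi|^2\ll(1+t)^\e\cosh\pi t,\qquad\text{and}\qquad|\rho_\psi|^2\gg t^{-\e}\cosh\pi t\quad(t\ge1).
\end{equation}
For cusp forms see \cite{HL,Iw90}. For Eisenstein series it follows from $|\rho_\psi|^2=4\cosh(\pi t)/|\zeta(1+2it)|^2$.

\begin{lem}\label{lift}
The $\G$-invariant function $\phi(\tau)=y\,\Theta(\tau,\tau)$, $\tau=x+iy$, decays exponentially at the cusp, as do all its derivatives. Its spectral coefficients are $\langle\phi,\psi\rangle=4\nu(|\psi|^2)/\rho_\psi$.
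\end{lem}
\begin{proof}
The measure $\nu$ has compact support and total mass zero. So the term $M=0$ disappears, which gives the decay. By \eqref{det}, for $n\ne0$ the coefficient of $e(nx)$ in $\phi$ is
\[
y\int\sum_{\det M=n}\exp\bigl(-2\pi|n|y(1+2u(Mz,z))\bigr)\dd\nu(z).
\]
The Selberg--Harish-Chandra transform of $e^{-v(1+2u)}$ is $2\sqrt{2\pi/v}\,K_{it}(v)$. Apply the $n$th Hecke operator, composed with $z\mapsto-\bar z$ if $n<0$, to the pre-trace formula \cite[Thm.~7.4]{Iw}. The constant eigenfunction is annihilated by $\nu$, and $\pm M$ act in the same way. So the coefficient equals
\[
4\int\nu(|\psi|^2)\lambda_\psi(n)\sqrt yK_{it}(2\pi|n|y)\dd\psi .
\]
This is also the $n$th Fourier coefficient of $\tilde\phi=4\int\nu(|\psi|^2)\rho_\psi^{-1}\psi\dd\psi$. The last integral converges locally uniformly and in $L^2$, by \eqref{HL} and because $E(z,\frac12)=0$. Thus $\phi-\tilde\phi$ is $\G$-invariant and independent of $x$, and so it is constant.
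\end{proof}

\begin{proof}[Proof of Proposition \ref{VJ}]
Put $\Phi(\tau_1,\tau)=\frac1{2i}(\tau_1-\bar\tau)\Theta(\tau_1,\tau)$, and expand it as
\[
\Phi(\tau_1,\tau)=\sum_{\ell\ge0}\phi_\ell(\tau)\omega^\ell,\qquad\omega=\frac{\tau_1-\tau}{\tau_1-\bar\tau}.
\]
Then $\phi_0=\phi$. Since $\partial_\tau\Phi=0$ and $(\tau-\bar\tau)\partial_\tau\omega=\omega-1$, we get
\[
(\ell+1)\phi_{\ell+1}=\bigl((\tau-\bar\tau)\partial_\tau+\ell\bigr)\phi_\ell .
\]
The operator on the right is the Maa{\ss} raising operator in weight $2\ell$. It intertwines the Laplacians, and composing it with its adjoint gives the Laplacian of weight $2\ell$ (with eigenvalues $1/4+t^2$) plus $\ell(\ell+1)$, see \cite{Fay}. Integration by parts is allowed by Lemma \ref{lift}. Together with Plancherel's formula it gives, for $\ell\ge1$,
\[
\int_\F|\phi_\ell|^2\dd\mu=\int c_\ell(t)|\langle\phi,\psi\rangle|^2\dd\psi,\qquad c_\ell(t)=\prod_{m=0}^{\ell-1}\frac{(m+\frac12)^2+t^2}{(m+1)^2}.
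\]
We have $c_\ell(0)\asymp1/\ell$ and $\cosh\pi t=\prod_{m\ge0}(1+t^2/(m+\frac12)^2)$. The factors with $m\ge\ell$ contribute at most $e^{t^2/\ell}$ to this product. Hence $c_\ell(t)\gg\ell^{-1}\cosh\pi t$ for $\ell\ge t^2$.

With $u=u(\tau_1,\tau_2)$ we have $y_1y_2|\Theta|^2=|\Phi|^2/(1+u)$ and $|\omega|^2=u/(1+u)$. Polar coordinates about $\tau_2$ therefore give
\[
J=4\pi\sum_{\ell\ge0}\int_\F|\phi_\ell|^2\dd\mu\int_0^{T^2}\Bigl(\frac u{1+u}\Bigr)^\ell\frac{\dd u}{1+u}.
\]
The last integral is $\gg1$ for $T^2\le\ell\le2T^2$. Keeping only these terms, we obtain
\[
J\gg\int_{t\le T}\cosh(\pi t)|\langle\phi,\psi\rangle|^2\dd\psi .
\]
Now use Lemma \ref{lift} and \eqref{HL}.
\end{proof}

\section{The variance over Heegner points}
In this section we bound $J$, and so prove Theorem \ref{variance}.

\subsection{Arbitrary discriminants}
Let $\hgt(\tau)=\max_{\gamma\in\G}\Im\gamma\tau$, and let $Y\ge1$ be a parameter. Among the pairs with $u(\tau_1,\tau_2)\le T^2$ consider the sets
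\[
\mathcal D_1=\{\tau_1\in\F,\ y_1>Y\},\qquad\mathcal D_2=\{\tau_2\in\F,\ \hgt(\tau_1)\le Y\},
\]
and put $J_i(G)=\iint_{\mathcal D_i}y_1y_2|G|^2\dd\mu\dd\mu$. On the part of $J$ where $\hgt(\tau_1)>Y$ we use \eqref{modular} to move $\tau_1$, rather than $\tau_2$, into $\F$. This gives
\[
J=J_1(\Theta)+J_2(\Theta).
\]
On both sets $(y_1,y_2)\in\mathcal Y$, and $\xi=x_1-x_2$ satisfies $|\xi|\le2T\sqrt{y_1y_2}$. For fixed $\xi,y_1,y_2$, the variable $x_2$ lies in an interval of length one. We write $\int\cdots\dd x$ for integration over this interval. By \eqref{logs}, if $|G|^2\le H$ on $\mathcal D_i$ for some function $H\ge 0$, then
\begin{equation}\label{principle}
\sqrt{y_1y_2}\int H\dd x\lle W\!B\quad\Longrightarrow\quad J_i(G)\lle TB .
\end{equation}
The hypothesis is needed only for $y_1>Y$ if $i=1$, and only for $y_2\ge1/2$ if $i=2$.

Let $a_0$ be the mean value of $a$. Let $\Theta_D$ and $\Theta_f$ be the integrals, against $a\mu_D$ and $a_0\mu_f$ respectively, of the part of $\Theta_z$ with $q>0$. The terms with $Q=0$ cancel in $\Theta$. For $Q\neq0$ the condition $q=0$ holds for at most one $z$, which $\mu_f$ does not see. Hence
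\[
\Theta=\Theta_0+\Theta_D-\Theta_f,\qquad\Theta_0=a_0\sum_{k\ne0}\ \sum_{s\equiv kd\ (2)}e\Bigl(\frac{s^2+dk^2}4\,\tau_1\Bigr).
\]
Parseval's identity and the divisor bound give
\[
\int|\Theta_0|^2\dd x\ll\sum_{k\ne0}\sum_s(s^2+dk^2)^\e e^{-\pi y_1(s^2+dk^2)}\lle e^{-2y_1}\frac{1+y_1^{-1/2}}{\sqrt{dy_1}} .
\]
Since $\sqrt{y_1y_2}\ll Ty_1$, we deduce from \eqref{principle} that
\begin{equation}\label{zero}
J_1(\Theta_0)+J_2(\Theta_0)\lle T^2d^{-1/2}.
\end{equation}

In $\Theta_D$ we separate the sum over the trace. This gives $\Theta_D=\theta_0(\tau_1)\Psi_0+\theta_1(\tau_1)\Psi_1$, where
\[
\theta_\kappa(\tau)=\sum_{s\equiv\kappa\ (2)}e\Bigl(\frac{s^2\tau}4\Bigr),\qquad
\Psi_\kappa=\int\sum_{\substack{b\equiv\kappa\ (2)\\q>0}}e\Bigl(\frac{p^2\tau_1-q\bar\tau_2}4\Bigr)a(z)\dd\mu_D(z).
\]
The function $y^{1/2}(|\theta_0|^2+|\theta_1|^2)$ is $\G$-invariant, and it is $O(y^{1/2})$ on $\F$. By Cauchy's inequality,
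\[
|\Theta_D|^2\ll\Bigl(\frac{\hgt(\tau_1)}{y_1}\Bigr)^{1/2}\bigl(|\Psi_0|^2+|\Psi_1|^2\bigr).
\]
For fixed $\xi$, a term of $\Psi_\kappa$ depends on $x_2$ through the factor $e(-\Delta x_2/4)$, where $\Delta\equiv\kappa\pmod 4$. So Parseval's identity gives
\[
\int\bigl(|\Psi_0|^2+|\Psi_1|^2\bigr)\dd x\le S_{\mu_D}.
\]
The same statements hold for $\Theta_f$, with $S_{\mu_f}$.

On $\mathcal D_1$ we have $\hgt(\tau_1)=y_1>Y$. As $(y_1/y_2)^{\pm1/2}\ll T$, Lemma \ref{gauss} shows that
\[
\sqrt{y_1y_2}\,(S_{\mu_D}+S_{\mu_f})\lle W\bigl(1+T/Y+Td^{-1/2}\bigr),
\]
and therefore
\begin{equation}\label{one}
J_1(\Theta_D)+J_1(\Theta_f)\lle T+T^2/Y+T^2d^{-1/2}.
\end{equation}
On $\mathcal D_2$ we have $\hgt(\tau_1)\le Y$ and $y_2\ge1/2$, so the quantity to be bounded in \eqref{principle} is $(Yy_2)^{1/2}S_\sigma$. Lemma \ref{gauss} gives $y_2^{1/2}S_{\mu_f}\lle W$ and $y_2^{1/2}S_{\mu_D}\lle W(1+Td^{-1/2})$. Hence
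\begin{equation}\label{two}
J_2(\Theta_f)\lle TY^{1/2},\qquad J_2(\Theta_D)\lle Y^{1/2}\bigl(T+T^2d^{-1/2}\bigr).
\end{equation}
From \eqref{zero}, \eqref{one} and the first bound in \eqref{two} we get
\begin{equation}\label{total}
J\lle T^2/Y+T^2d^{-1/2}+TY^{1/2}+J_2(\Theta_D).
\end{equation}
Insert the second bound in \eqref{two} and take $Y=\min(T^2,d)^{1/3}$. Then $J\lle T^{4/3}+T^2d^{-1/3}$, and Proposition \ref{VJ} yields \eqref{V1}.

\subsection{Small discriminants}
The bound \eqref{V2} follows in the same way from \eqref{total} with $Y=\sqrt d$ and the next estimate.

\begin{prop}
For $Y=\sqrt d$ we have $J_2(\Theta_D)\lle T^2d^{-1/2}+T^{1+2\vartheta}d^{1/2}$.
\end{prop}
\begin{proof}
We first separate $\tau_1$ from $\tau_2$. Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt D)$, viewed as an even lattice with quadratic form $|\alpha|^2$. Its discriminant group $\mathcal A=D^{-1/2}\mathcal O/\mathcal O$ has order $d$. For $z\in\Lambda_D$, the matrices with $q=0$ form a primitive sublattice $P_z$ of $M_2(\Z)$, and $M\mapsto(s+ip)/2$ maps it isometrically onto $\mathcal O$. Its orthogonal complement carries the positive definite form $-\det=q/4$. As $M_2(\Z)$ is unimodular, the dual of this complement is $M_2(\Z)/P_z=\Z^3/\Z Q_z$, its discriminant form is isometric to $\mathcal A$, and $M_2(\Z)$ is obtained by gluing the two lattices along $\mathcal A$, see \cite[\S1.6]{Ni}. Thus
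\[
\Theta_z(\tau_1,\tau_2)=\sum_{\lambda\in\mathcal A}g_\lambda(\tau_1)\overline{F_{z,\lambda}(\tau_2)},\qquad g_\lambda(\tau)=\sum_{\alpha\in\lambda}e(|\alpha|^2\tau),
\]
where the $F_{z,\lambda}$ are the theta series of the cosets of the complement.

The column vectors $g$ and $F_z$ are even in $\lambda$. They have weight one for the same unitary representation $\varrho$ of $\mathrm{SL}_2(\Z)$, the Weil representation of $\mathcal A$. We use three standard properties of $\varrho$, see \cite[\S3.1]{Eb}. It is trivial on $\G(d)$. The matrix $\varrho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is diagonal with entries $e(|\lambda|^2)$. All entries of $\varrho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ have modulus $d^{-1/2}$.

Let $F$ be $\int a(z)F_z\dd\mu_D(z)$ with its constant term removed. For $\tau=x+iy\in\F$ define positive semidefinite matrices of rank at most one by
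\[
A(\tau)=\mathbf 1_{y\le Y}\,y\,g(\tau)g(\tau)^*,\qquad B(\tau)=y\,F(\tau)F(\tau)^* .
\]
Extend them almost everywhere to $\HH$ by $A(\gamma\tau)=\varrho(\gamma)A(\tau)\varrho(\gamma)^{-1}$, and likewise for $B$. This is consistent, because $\varrho(-I)=-1$ on even vectors. By modularity, $A=\mathbf 1_{\hgt\le Y}\,y\,gg^*$ on all of $\HH$. If $L$ is the integral operator with kernel $\mathbf 1_{u\le T^2}$, it follows that
\[
J_2(\Theta_D)=\int_\F\tr\bigl((LA)(\tau)B(\tau)\bigr)\dd\mu(\tau).
\]

Next we bound $A$ and $B$ on $\F$. In each of $g_\lambda$ and $F_\lambda$ only terms $e(n\tau/d)$ with $n$ in a single class modulo $d$ occur. For $n\ge1$, the absolute values of the $n$th coefficients, summed over $\lambda$, are $O(n^\e)$ for $g$. For $F$ they are $O((dn)^\e d^{-1/2})$, by Lemma \ref{ideals} and \eqref{siegel}. Hence
\begin{align*}
\max_\lambda|F_\lambda|&\lle d^{-1/2},&\sum_\lambda|F_\lambda|&\lle\sqrt d/y,\\
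\max_\lambda|g_\lambda|&\lle1,&\sum_\lambda|g_\lambda|&\le\sum_{s,r\in\Z}e^{-\pi y(s^2+r^2/d)/2}\ll1+\sqrt{d/y}.
\end{align*}
So on $\F$ we have
\begin{equation}\label{traces}
\tr A\lle\mathbf 1_{y\le Y}\sqrt{dy},\qquad\tr B\lle1 .
\end{equation}

The entries of $A$ and $B$ are bounded functions on $\G(d)\backslash\HH$. Let $A_0$ and $B_0$ be the mean values of $A$ and $B$ on this surface. The operator $L$ multiplies constants by $4\pi T^2$. On their orthogonal complement its norm is at most the value of its Selberg--Harish-Chandra transform at $i\vartheta$, which is $O(T^{1+2\vartheta}\log2T)$. We apply this to each entry and use Cauchy's inequality. The Hilbert--Schmidt norms of $A(\tau)$ and $B(\tau)$ equal their traces, and these traces, like $\tr((LA)B)$, are $\G$-invariant. So, by \eqref{traces},
\begin{align*}
J_2(\Theta_D)&\lle T^2\tr(A_0B_0)+T^{1+2\vartheta}\Bigl(\int_\F(\tr A)^2\dd\mu\int_\F(\tr B)^2\dd\mu\Bigr)^{1/2}\\
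&\lle T^2\tr(A_0B_0)+T^{1+2\vartheta}d^{1/2}.
\end{align*}

By \eqref{traces} we also have $\tr A_0\lle\sqrt d$ and $\tr B_0\lle1$. It therefore suffices to show that $B_0$ has operator norm $\lle1/d$. Let $m$ be the largest number of $\lambda\in\mathcal A$ with a common value of $|\lambda|^2$ modulo $1$. Each class is represented by $(r+s\sqrt D)/(2\sqrt D)$ with $s\in\{0,1\}$ and $0\le r<2d$, and that value determines $r^2$ modulo $d$. As $D$ is fundamental, $m\ll d^\e$.

The matrix $B_0$ is positive semidefinite and commutes with $\varrho$. Commutation with the translation shows that it is block diagonal, with blocks of size at most $m$. The absolute values of its entries therefore add up to at most $m\tr B_0$. Conjugating by the inversion, we see that each entry is at most $m\tr B_0/d$ in absolute value. So the operator norm is at most $m^2\tr B_0/d\lle1/d$.
\end{proof}

\section{Proof of the main theorems}
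\subsection{Smoothing}
We use the majorant of \cite{PR1,PR2}. Let $2\cosh R=X$ and $X^{-1}\le\delta\le1$. Let $k$ be the hyperbolic convolution of the indicator function of the disc of radius $R+\delta$ with that of the disc of radius $\delta$, the latter normalized to have mass one. Put $K(z)=\sum_{\gamma\in\G}k(u(\gamma z,z))$. Since $2\cosh(R+2\delta)\le X+7\delta X$, the triangle inequality gives
\[
N(z,z,X)\le K(z)\le N(z,z,X+7\delta X).
\]
Let $\mathcal E$ denote the left-hand side in Theorem \ref{compare}. Lemma \ref{short}, applied to both measures, shows that
\begin{equation}\label{unsmooth}
\mathcal E\ll(dX)^\e(\delta X+X^{1/2})+\frac1{h(D)}\sum_{z\in\Lambda_D}|K(z)-\mu_f(K)| .
\end{equation}
By \cite[\S5]{PR1}, the Selberg--Harish-Chandra transform of $k$ satisfies
\begin{equation}\label{transform}
\hat k(t)\ll X^{1/2}(\log X)(1+t)^{-3/2}\min\bigl(1,(\delta t)^{-3/2}\bigr),\qquad t>0,
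\end{equation}
and the pre-trace formula applies to $K$.

\subsection{Applying the variance bounds}
Take $a(z)$ to be the sign of $K(z)-\mu_f(K)$. Then the last term in \eqref{unsmooth} is $\nu(K)$. As $\nu$ annihilates constants, the pre-trace formula gives
\[
\nu(K)=\int\hat k(t)\,\nu(|\psi|^2)\dd\psi .
\]
By Weyl's law the set $t\le T$ has $\mathrm d\psi$-measure $O(T^2)$. So \eqref{transform} and Cauchy's inequality yield
\begin{equation}\label{dyadic}
\nu(K)\ll X^{1/2}\log X\sum_{T=1,2,4,\dots}\min\bigl(1,(\delta T)^{-3/2}\bigr)\Bigl(\frac{V(T)}T\Bigr)^{1/2}.
\end{equation}
All exponents of $T$ in Theorem \ref{variance} lie between $1$ and $2$, apart from $\e$. With either bound inserted, the sum is therefore dominated by the terms with $T\asymp1/\delta$.

\begin{proof}[Proof of Theorems \ref{compare} and \ref{main}]
From \eqref{V1}, \eqref{unsmooth} and \eqref{dyadic} we get
\[
\mathcal E\ll(dX)^\e\bigl(\delta X+X^{1/2}\delta^{-1/6}+X^{1/2}\delta^{-1/2}d^{-1/6}\bigr).
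\]
The choice $\delta=\max(X^{-3/7},X^{-1/3}d^{-1/9})$ gives $\mathcal E\ll(dX)^\e(X^{4/7}+X^{2/3}d^{-1/9})$. This is Theorem \ref{compare}, and Theorem \ref{main} follows by \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Using \eqref{V2} instead, we get
\[
\mathcal E\ll(dX)^\e\bigl(\delta X+X^{1/2}\delta^{-1/2}d^{-1/4}+X^{1/2}\delta^{-\vartheta}d^{1/4}\bigr).
\]
For $\delta=X^{-1/3}d^{-1/6}$ the first two terms equal $X^{2/3}d^{-1/6}$. The third is no larger when $d\le\delta^{-(1-2\vartheta)}$, that is, when
\[
d\le X^{(2-4\vartheta)/(5+2\vartheta)} .
\]
This exponent is $50/167$ for $\vartheta=7/64$ and $2/5$ for $\vartheta=0$. In both ranges $X^{7/12}\le X^{2/3}d^{-1/6}$, so \eqref{local} completes the proof.
\end{proof}

\end{document}
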